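# The small rigid body limit in three dimensions: a short proof by collapsing the body to a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Iftimie proved that a small heavy rigid body of arbitrary shape, moving in a viscous incompressible fluid in $\mathbb R^3$, has no effect on the fluid as its diameter tends to zero. We give a short, self-contained proof of their full result. We pull test fields back by a map that collapses a ball around the body to a point. One estimate for these fields then gives both compactness and the limit equation. The proof needs no stream function, Bogovskiĭ operator, negative Sobolev space, compact embedding or equicontinuity argument.

## 1. Statements and background

### Notation

The viscosity $\nu>0$ is fixed, and $\varepsilon\in(0,1]$ tends to $0$. The norms $\|\cdot\|_p$ and the pairing $\langle\cdot,\cdot\rangle$ are taken over $\mathbb R^3$. We write $Dv$ for the symmetric part of $\nabla v$, and $C_w$ for weakly continuous functions. For divergence-free $v,\varphi\in H^1$, integration by parts gives

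$$
2\langle Dv,D\varphi\rangle=\langle\nabla v,\nabla\varphi\rangle,\qquad
\langle v\cdot\nabla v,\varphi\rangle=-\langle v\otimes v,\nabla\varphi\rangle .\tag{1}
$$

In terms of the flux $F(v)=v\otimes v-\nu\nabla v$, the weak form of the Navier–Stokes equations is therefore

$$
\langle v(0),\varphi(0)\rangle+\int_0^\infty\Big(\langle v,\partial_t\varphi\rangle+\langle F(v),\nabla\varphi\rangle\Big)\,dt=0.\tag{2}
$$

Let $\mathcal D$ be the space of divergence-free fields in $C_c^\infty([0,\infty)\times\mathbb R^3)$. Let $\mathcal E$ be the space of divergence-free fields in $C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$.

A *Navier–Stokes solution with datum $v_0$* is a field $v\in\mathcal E$ with $v(0)=v_0$ that satisfies (2) for all $\varphi\in\mathcal D$. The *energy inequality* for $v$ is

$$
\|v(t)\|_2^2+4\nu\int_0^t\|Dv\|_2^2\le\|v(0)\|_2^2\qquad\text{for every }t\ge0.\tag{3}
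$$

### The fluid–body system

The body is a smooth compact set $S_\varepsilon\subset B(0,\varepsilon)$ with barycentre $0$, constant density $\rho_\varepsilon$ and mass $m_\varepsilon=\rho_\varepsilon|S_\varepsilon|$. At time $t$ it occupies

$$S_\varepsilon(t)=h_\varepsilon(t)+Q_\varepsilon(t)S_\varepsilon .$$

Here $h_\varepsilon$ is Lipschitz, $Q_\varepsilon$ is a rotation with bounded angular velocity $\omega_\varepsilon$, $h_\varepsilon(0)=0$ and $Q_\varepsilon(0)=I$. The global density $\tilde\rho_\varepsilon$ equals $\rho_\varepsilon$ on $S_\varepsilon(t)$ and $1$ elsewhere.

A *Leray solution* consists of such a motion and a field $u_\varepsilon\in\mathcal E$, equal to $h_\varepsilon'+\omega_\varepsilon\times(x-h_\varepsilon)$ on the body, with two properties. First,

$$
\langle\tilde\rho_\varepsilon(0) u_\varepsilon(0),\varphi(0)\rangle+\int_0^\infty\Big(\langle\tilde\rho_\varepsilon u_\varepsilon,\partial_t\varphi+u_\varepsilon\cdot\nabla\varphi\rangle-2\nu\langle Du_\varepsilon,D\varphi\rangle\Big)dt=0\tag{4}
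$$

for every compactly supported, divergence-free $\varphi\in W^{1,\infty}([0,\infty);H^1)$ with $D\varphi=0$ on $S_\varepsilon(t)$. Second, for all $t\geq 0$,

$$
\int\tilde\rho_\varepsilon(t)|u_\varepsilon(t)|^2+4\nu\int_0^t\|Du_\varepsilon\|_2^2\le\int\tilde\rho_\varepsilon(0)|u_\varepsilon(0)|^2 .\tag{5}
$$

Such solutions exist for every divergence-free $L^2$ datum that is rigid on $S_\varepsilon$; see [HI, Theorem 1] and the references there. With $J_\varepsilon$ the initial inertia matrix, put

$$
K_\varepsilon=\rho_\varepsilon\int_{S_\varepsilon}|u_\varepsilon(0)|^2=m_\varepsilon|h_\varepsilon'(0)|^2+J_\varepsilon\omega_\varepsilon(0)\cdot\omega_\varepsilon(0).
$$

The main theorem of He and Iftimie is the following.

**Theorem A** ([HI, Theorem 2]). *Let $u_\varepsilon$ be Leray solutions. Suppose that $m_\varepsilon/\varepsilon^3\to\infty$, that $u_\varepsilon(0)\rightharpoonup u_0$ in $L^2$, and that $K_\varepsilon$ is bounded. Then a subsequence of $u_\varepsilon$ converges to a Navier–Stokes solution with datum $u_0$, weak-star in $L^\infty(0,\infty;L^2)$ and weakly in $L^2_{\rm loc}([0,\infty);H^1)$.*

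*If moreover $u_\varepsilon(0)\to u_0$ in $L^2$ and $K_\varepsilon\to0$, then the limit satisfies the energy inequality (3).*

### The general form

He and Iftimie deduce Theorem A from a statement about any flow that solves the equations outside a small moving ball. We prove that statement too.

Given a locally Lipschitz path $h_\varepsilon:[0,\infty)\to\mathbb R^3$, call a field $\psi$ *admissible* if:

- it is divergence free and compactly supported in $[0,\infty)\times\mathbb R^3$;
- it and all its spatial derivatives are Lipschitz in $(t,x)$;
- for each $t$, the support of $\psi(t,\cdot)$ lies in $\{|x-h_\varepsilon(t)|>\varepsilon\}$.

Let $\chi_\varepsilon(t,x)$ be the indicator function of $\{|x-h_\varepsilon(t)|>\varepsilon\}$.

**Theorem B** (cf. [HI, Theorem 3]). *Let $v_\varepsilon\in\mathcal E$, with $v_\varepsilon(0)\rightharpoonup v_0$ in $L^2$. Assume that, for every $T<\infty$:*

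- **(H1)** *$v_\varepsilon$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$;*
- **(H2)** *$v_\varepsilon$ satisfies (2) for all admissible test fields;*
- **(H3)** *$\varepsilon^{3/2}\|h_\varepsilon'\|_{L^2(0,T)}\to0$.*

*Then a subsequence converges to a Navier–Stokes solution $v$ with datum $v_0$. The convergence is weak-star in $L^\infty(0,T;L^2)$ and weak in $L^2(0,T;H^1)$ for every $T$. It is also strong in $L^2_{\rm loc}([0,\infty)\times\mathbb R^3)$, and weak in $L^2$ at every time.*

*Suppose moreover that $v_\varepsilon(0)\to v_0$ in $L^2$ and that, for every $t\ge0$,*

$$
\|\chi_\varepsilon(t)v_\varepsilon(t)\|_2^2+4\nu\int_0^t\|\chi_\varepsilon Dv_\varepsilon\|_2^2\le\|v_\varepsilon(0)\|_2^2+o(1).\tag{6}
$$

*Then $v$ satisfies (3).*

In [HI], (H3) is assumed with the $L^\infty(0,T)$ norm, and (H2) is assumed for a slightly larger class of test fields. So Theorem B contains their statement.

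### Previous work

Iftimie and Kelliher [IK] treated a fixed shrinking obstacle. To my knowledge, the simplest existing proof of Theorems A and B in full is the original one in [HI]. It cuts off a renormalized Biot–Savart potential of the test field. It then applies the Arzelà–Ascoli theorem to an auxiliary $H^{-2}$-valued function, interpolates, and passes to the limit term by term.

Later work treats other regimes.

- Feireisl, Roy and Zarnescu [FRZ] allow several bodies, which may be light, under the shape condition $|S|\gtrsim(\operatorname{diam}S)^\beta$ with $\beta<15$. They build test fields with the Bogovskiĭ operator, and refer to [HI] for unbounded densities.
- He and Su [HS] treat a ball of constant density with small data, using $L^p$–$L^q$ estimates for the fluid–structure semigroup.
- Bravin, Feireisl, Roy and Zarnescu [BFRZ] treat polynomially many balls, using a cluster decomposition.

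These three results restrict the shape of the body, so they do not contain Theorem A or Theorem B.

### What is new

The main contribution is the proof. Like the earlier proofs, it modifies test fields near the body. It replaces both technical parts of [HI].

1. **The test field is pulled back by a collapsing map.** A divergence-free field is a closed 2-form, and pull-back by any smooth map preserves closedness. If the map is constant near the body, the pulled-back field vanishes there. No divergence has to be repaired and no potential has to be estimated. One local formula and the chain rule replace Lemmas 1–3 of [HI].

2. **The weak limit is taken in the flux.** The single estimate (10) says that $v_\varepsilon$ almost solves the equation in the whole space. Once $F(v_\varepsilon)$ converges weakly, this estimate forces $v_\varepsilon(t)$ to converge weakly at every time, so no modulus of continuity in time is needed. The same estimate gives the limit equation and the weak continuity of the limit. This replaces the two separate rounds of estimates in Sections 4 and 5 of [HI].

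As a by-product, Section 4 shows that large mass can be replaced by a mild capacity condition.

The pull-back formula is the classical Piola transform [C, §1.7]. In moving-domain problems it is normally used with diffeomorphisms, as in [IW], whereas our map is deliberately not injective. Exchanging a ball with a point by a change of variables is familiar from cloaking [GLU]. Step 4 below is a form of the classical argument of Leray and Hopf [L, H]. Step 5 and the reduction in Section 3 follow [HI].

Beyond elementary integration theory and weak compactness in reflexive spaces, the proof uses two textbook facts [G, Chapters II–III]:

- the Sobolev inequality $\|f\|_6\le C\|\nabla f\|_2$ for $f\in H^1(\mathbb R^3)$;
- the density of divergence-free $C_c^\infty$ fields in the space $L^2_\sigma$ of divergence-free $L^2(\mathbb R^3)$ fields.

## 2. Proof of Theorem B

Constants $C$ may depend on $T$, $\nu$, the test field and the bounds in (H1), but not on $\varepsilon$. By weak continuity, $v_\varepsilon(t)\in L^2_\sigma$ and $\|v_\varepsilon(t)\|_2\le C$ for every $t\le T$. Hölder's inequality gives $\|f\otimes f\|_2\le\|f\|_2^{1/2}\|f\|_6^{3/2}$. Hence, by (H1) and the Sobolev inequality,

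$$
\|v_\varepsilon\|_{L^2(0,T;L^6)}+\|F(v_\varepsilon)\|_{L^{4/3}(0,T;L^2)}\le C.\tag{7}
$$

### Step 1. Collapse the ball

Fix a smooth map $\zeta:\mathbb R^3\to\mathbb R^3$ with $\zeta(y)=y$ for $|y|\le2$ and $\zeta(y)=0$ for $|y|\ge3$. Put

$$
y=\frac{x-h_\varepsilon(t)}{\varepsilon},\qquad \Phi(t,x)=x-\varepsilon\zeta(y).
$$

Then $\Phi=h_\varepsilon(t)$ for $|y|\le2$, and $\Phi=x$ for $|y|\ge3$. For $\varphi\in\mathcal D$, define

$$
\varphi_\varepsilon=\sum_{i=1}^3\varphi_i(t,\Phi)\,a_i,\qquad a_i=\nabla\Phi_{i+1}\times\nabla\Phi_{i+2},\tag{8}
$$

with indices taken modulo 3. Thus $\varphi_\varepsilon=0$ for $|y|\le 2$, and $\varphi_\varepsilon=\varphi$ for $|y|\ge3$.

A cross product of two gradients is divergence free, and $\nabla\Phi_j\cdot a_i=\delta_{ij}\det\nabla\Phi$. Therefore

$$
\operatorname{div}\varphi_\varepsilon=\sum_{i,j}(\partial_j\varphi_i)(t,\Phi)\,\nabla\Phi_j\cdot a_i=(\operatorname{div}\varphi)(t,\Phi)\,\det\nabla\Phi=0 .
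$$

The field $\varphi_\varepsilon$ has compact support because $|\Phi-x|\le C\varepsilon$. It has the required regularity because $h_\varepsilon$ is locally Lipschitz. So $\varphi_\varepsilon$ is admissible.

Since $\nabla\Phi=I-(\nabla\zeta)(y)$, each $a_i$ is a fixed smooth function of $y$ alone. Consider the error

$$
w_\varepsilon=\varphi-\varphi_\varepsilon=\varphi(t,x)-\sum_i\varphi_i\big(t,x-\varepsilon\zeta(y)\big)\,a_i(y).
$$

As a function of three independent variables $(t,x,y)$, the right side is bounded in $C^1$ uniformly in $\varepsilon$, and it vanishes for $|y|\ge3$. Substituting $y=(x-h_\varepsilon(t))/\varepsilon$ and using the chain rule, we get

$$
|w_\varepsilon|\le C,\qquad|\nabla w_\varepsilon|\le \frac C\varepsilon,\qquad|\partial_tw_\varepsilon|\le C\Big(1+\frac{|h_\varepsilon'|}{\varepsilon}\Big),
$$

the last for almost every $t$. At each time, these functions vanish outside a ball of volume $C\varepsilon^3$. Hence

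$$
\|w_\varepsilon\|_2\le C\varepsilon^{3/2},\qquad
\|\nabla w_\varepsilon\|_2\le C\varepsilon^{1/2},\qquad
\|\partial_tw_\varepsilon\|_{6/5}\le C\big(\varepsilon^{5/2}+\varepsilon^{3/2}|h_\varepsilon'|\big).\tag{9}
$$

### Step 2. The one estimate

Define the defect of the equation on $[0,t]$ by

$$
R_\varepsilon(t,\psi)=\langle v_\varepsilon(t),\psi(t)\rangle-\langle v_\varepsilon(0),\psi(0)\rangle-\int_0^t\Big(\langle v_\varepsilon,\partial_s\psi\rangle+\langle F(v_\varepsilon),\nabla\psi\rangle\Big)ds .
$$

If $\psi$ is admissible, then $R_\varepsilon(t,\psi)=0$ for every $t$. To see this, apply (H2) to $\theta(s)\psi(s,x)$, where $\theta=1$ on $[0,t]$, $\theta=0$ on $[t+\delta,\infty)$, and $\theta$ is affine in between. Then let $\delta\to0$, using the continuity of $s\mapsto\langle v_\varepsilon(s),\psi(s)\rangle$.

For $\varphi\in\mathcal D$ it follows that $R_\varepsilon(t,\varphi)=R_\varepsilon(t,w_\varepsilon)$. For $t\le T$, Hölder's inequality bounds this in absolute value by

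$$
2\sup_{[0,T]}\big(\|v_\varepsilon\|_2\|w_\varepsilon\|_2\big)+\int_0^T\Big(\|v_\varepsilon\|_6\|\partial_sw_\varepsilon\|_{6/5}+\|F(v_\varepsilon)\|_2\|\nabla w_\varepsilon\|_2\Big)ds .
$$

By (7), (9), the Cauchy–Schwarz inequality in time and (H3),

$$
\boxed{\ \sup_{t\le T}|R_\varepsilon(t,\varphi)|\le C\Big(\varepsilon^{1/2}+\varepsilon^{3/2}\|h_\varepsilon'\|_{L^2(0,T)}\Big)\longrightarrow0\quad\text{for each }\varphi\in\mathcal D.\ }\tag{10}
$$

### Step 3. Weak convergence at every time

By (7), we may pass to a subsequence along which $F(v_\varepsilon)$ converges weakly to some $G$ in $L^{4/3}(0,T;L^2)$, for every $T\in\mathbb N$. No further extraction will be made.

Fix $t\ge0$ and a divergence-free $\phi\in C_c^\infty(\mathbb R^3)$. Apply (10) to a field $\varphi\in\mathcal D$ that equals $\phi$ at all times in $[0,t]$. This gives

$$
\langle v_\varepsilon(t),\phi\rangle\longrightarrow\langle v_0,\phi\rangle+\int_0^t\langle G,\nabla\phi\rangle\,ds.\tag{11}
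$$

The fields $v_\varepsilon(t)$ are bounded in $L^2_\sigma$, and such $\phi$ are dense in $L^2_\sigma$. So, for every $t$, the sequence $v_\varepsilon(t)$ converges weakly in $L^2$ to some $v(t)\in L^2_\sigma$.

We have $v(0)=v_0$, and $\|v(t)\|_2\le C$ on $[0,T]$. Since the right side of (11) is continuous in $t$, the limit $v$ is weakly continuous.

By dominated convergence in time, $v_\varepsilon\to v$ weak-star in $L^\infty(0,T;L^2)$. By (H1), the convergence is then also weak in $L^2(0,T;H^1)$. In particular $v\in\mathcal E$.

### Step 4. Strong convergence and the limit equation

Put $z_\varepsilon=v_\varepsilon-v$, and let $M_\delta f(x)$ be the mean of $f$ over $B(x,\delta)$. By Step 3, $M_\delta z_\varepsilon(t,x)\to0$ at every point $(t,x)$. Also $|M_\delta z_\varepsilon|\le C\delta^{-3/2}$ for $t\le T$. By dominated convergence, $M_\delta z_\varepsilon\to0$ in $L^2((0,T)\times U)$ for every fixed $\delta>0$ and every ball $U$.

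Averaging the inequality $\|f-f(\cdot+b)\|_2\le|b|\,\|\nabla f\|_2$ over $|b|<\delta$ gives $\|f-M_\delta f\|_2\le\delta\|\nabla f\|_2$. Therefore

$$
\limsup_{\varepsilon\to0}\|z_\varepsilon\|_{L^2((0,T)\times U)}\le\delta\,\sup_\varepsilon\|\nabla z_\varepsilon\|_{L^2(0,T;L^2)}\le C\delta .
$$

Since $\delta$ is arbitrary, $v_\varepsilon\to v$ in $L^2((0,T)\times U)$. It follows that $v_\varepsilon\otimes v_\varepsilon\to v\otimes v$ in $L^1((0,T)\times U)$.

Now take $\varphi\in\mathcal D$, and choose $T$ beyond its time support. Each term of $R_\varepsilon(T,\varphi)$ converges to the corresponding term for $v$. By (10) the total tends to $0$, which is exactly (2). So $v$ is a Navier–Stokes solution with datum $v_0$.

### Step 5. The energy inequality

At each time, $1-\chi_\varepsilon$ is the indicator of a set of volume $C\varepsilon^3$. Hence $\chi_\varepsilon(t)g\to g$ in $L^2$ for every $g\in L^2(\mathbb R^3)$. Likewise, $\chi_\varepsilon g\to g$ in $L^2((0,t)\times\mathbb R^3)$ for every $g$ in that space. Together with Step 3, this gives

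$$
\chi_\varepsilon(t)v_\varepsilon(t)\rightharpoonup v(t)\ \text{ in }L^2(\mathbb R^3),\qquad
\chi_\varepsilon Dv_\varepsilon\rightharpoonup Dv\ \text{ in }L^2((0,t)\times\mathbb R^3).
$$

If $v_\varepsilon(0)\to v_0$ strongly, then (6) and the weak lower semicontinuity of norms give (3) for every $t\ge0$. ∎

## 3. Proof of Theorem A

We apply Theorem B with $v_\varepsilon=u_\varepsilon$. The right side of (5) is at most $\|u_\varepsilon(0)\|_2^2+K_\varepsilon$, which is bounded by a constant $E$.

**(H1).** Since $|S_\varepsilon|\le\frac{4\pi}3\varepsilon^3$, we have $\rho_\varepsilon\to\infty$. So $\tilde\rho_\varepsilon\ge1$ for small $\varepsilon$. Then (5) and (1) give

$$\|u_\varepsilon(t)\|_2^2+2\nu\int_0^t\|\nabla u_\varepsilon\|_2^2\le E\qquad\text{for all }t\ge0.$$

**(H2).** An admissible field vanishes on the relatively open set $\{(t,x):|x-h_\varepsilon(t)|<\varepsilon\}$, which contains the body. So it may be used in (4), and $\tilde\rho_\varepsilon$ may then be replaced by $1$. By (1), the resulting identity is (2).

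**(H3).** Since $h_\varepsilon(t)$ is the barycentre of the body, $h_\varepsilon'(t)$ is the mean of $u_\varepsilon(t)$ over $S_\varepsilon(t)$. So, for almost every $t$,

$$
m_\varepsilon|h_\varepsilon'(t)|^2\le\rho_\varepsilon\int_{S_\varepsilon(t)}|u_\varepsilon(t)|^2\le E .
$$

Hence $\varepsilon^{3/2}\|h_\varepsilon'\|_{L^\infty}\le(E\varepsilon^3/m_\varepsilon)^{1/2}\to0$.

Theorem B now gives a subsequence converging to a Navier–Stokes solution with datum $u_0$. The convergence is weak in $L^2$ at every time, and the $L^2$ bound is uniform on $[0,\infty)$. By dominated convergence, it is therefore weak-star in $L^\infty(0,\infty;L^2)$.

Finally, $\chi_\varepsilon\le\tilde\rho_\varepsilon$, so (5) implies (6) when $K_\varepsilon\to0$. This proves the last assertion. ∎

## 4. A by-product: thin bodies that are not heavy

This section is not needed for Theorems A and B. Because (H3) involves only the $L^2$ norm in time, the speed of the body can be controlled by the dissipation instead of the kinetic energy. That idea is due to [FRZ], who use the volume of the body. We use its Newtonian capacity, defined here by

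$$
\frac1{\operatorname{cap}S}=\inf_f I(f),\qquad I(f)=\iint\frac{f(x)f(x')}{4\pi|x-x'|}\,dx\,dx',
$$

where $f$ ranges over bounded probability densities that vanish outside $S$.

**Corollary C.** *In Theorem A, the hypothesis $m_\varepsilon/\varepsilon^3\to\infty$ may be replaced by*

$$\inf_\varepsilon\rho_\varepsilon>0\qquad\text{and}\qquad\operatorname{cap}(S_\varepsilon)/\varepsilon^3\to\infty .$$

*Proof.* With the unitary Fourier transform, $I(f)=\int|\hat f(\xi)|^2|\xi|^{-2}d\xi$. Hence $|\int fg|\le I(f)^{1/2}\|\nabla g\|_2$ for all $g\in H^1$.

Choose a density $f_\varepsilon$ on $S_\varepsilon$ with $I(f_\varepsilon)\le2/\operatorname{cap}S_\varepsilon$, and put

$$c_\varepsilon(t)=h_\varepsilon(t)+Q_\varepsilon(t)\int xf_\varepsilon(x)\,dx .$$

The path $c_\varepsilon$ is Lipschitz, and $S_\varepsilon(t)\subset B(c_\varepsilon(t),2\varepsilon)$. Since $u_\varepsilon$ is the rigid velocity on the body, for almost every $t$ we have

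$$
|c_\varepsilon'(t)|=\Big|\int u_\varepsilon\big(t,h_\varepsilon(t)+Q_\varepsilon(t)x\big)f_\varepsilon(x)\,dx\Big|
\le\Big(\frac2{\operatorname{cap}S_\varepsilon}\Big)^{1/2}\|\nabla u_\varepsilon(t)\|_2 .
$$

By (5) and (1), it follows that $\varepsilon^{3/2}\|c_\varepsilon'\|_{L^2(0,\infty)}\to0$. This is (H3) for the ball $B(c_\varepsilon(t),2\varepsilon)$. Hypothesis (H1) follows from (5) and the lower bound on $\rho_\varepsilon$. The rest of Section 3 applies unchanged to this ball. ∎

For example, suppose that $S_\varepsilon$ contains a disc of radius $\varepsilon/2$ and of any positive thickness. Take $f$ uniform on this disc, and bound $|x-x'|$ below by the distance between the projections of $x$ and $x'$ onto the plane of the disc. This gives $\operatorname{cap}S_\varepsilon\ge c\,\varepsilon$, whatever the thickness.

Corollary C therefore covers balls of constant density with large data, a case known from [FRZ]. It also covers arbitrarily thin plates of constant density. These fail the mass condition of [HI] and, when thin enough, the volume condition of [FRZ].
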